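\documentclass[aps,pra,onecolumn,showkeys,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Energy loss of matter-wave dark solitons at the walls of box-like traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have shown that a dark soliton in a box-trapped Bose-Einstein condensate emits sound when it reflects from a soft wall. We calculate this emission analytically, without assuming that the potential is weak or slowly varying. For a wall of small thickness $\eps$ we find the sound spectrum and the energy loss at every soliton speed $v$. The loss scales as $\eps^{10}$, and the shape of the wall enters through one explicit integral. For walls of any thickness the loss scales as $v^5$ for slow solitons and as $(1-v^2)^{9/2}$ for fast ones, with coefficients fixed by the ground state. We prove that the slow-soliton coefficient is positive for every monotone soft wall, so that none of these walls is elastic. A shallow soliton meeting a much wider wall can lose at least half of its energy in one reflection.
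\end{abstract}

\keywords{dark soliton; Bose-Einstein condensate; sound emission; soft wall; box-like trap.}

\maketitle

\section{Introduction}

A dark soliton is a travelling notch in the density of a defocusing nonlinear medium, accompanied by a jump in phase \cite{Kivshar,Frantzeskakis}. In an elongated Bose-Einstein condensate at zero temperature it is described by the one-dimensional Gross-Pitaevskii equation (GPE), which is integrable when there is no axial potential \cite{ZS}. A trap destroys the integrability and allows the soliton to shed energy as sound.

This emission is understood analytically in two situations. If the potential varies slowly, the radiated power is proportional to the square of the acceleration \cite{Pelinovsky,Parker,Wadkin}, and rigorous estimates have recently been obtained for a slowly varying momentum field \cite{Holmer}. If the potential is weak, one can expand in the modes of the free soliton (see Ref.~\cite{Ossi} for the present state of this method). In this way Bilas and Pavloff \cite{Bilas} found the energy radiated by a soliton of speed $v$ which crosses an obstacle of height $|V|\ll v^2$. Tall steps have been studied numerically, and become elastic in the hard-wall limit \cite{Parker}.

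The walls of experimental box traps \cite{Meyrath,Gaunt} are never weak and need not vary slowly. Sciacca, Barenghi and Parker \cite{SBP} simulated reflections from power-law and Gaussian walls at $v=0.5$. They found typical losses of a few per cent, and reported elastic reflection from steep walls. To our knowledge, no formula for the loss at such walls is available outside the slowly varying regime.

Here we show that, in units of the healing length and the speed of sound, one reflection costs the energy
\be\label{main}
\Delta E\simeq\Gamma^2F(v),\qquad
F(v)=\frac{\pi}{4}\int_0^\infty\frac{\omega^4\,(q^2+4k^2)^2}{\sinh^2(\pi\omega/2kv)}\,dq ,
\ee
where $k=\sqrt{1-v^2}$ and $\omega=q\sqrt{1+q^2/4}$. The integrand gives the spectrum of the sound, and the wall enters only through the number $\Gamma$. We derive Eq.~\eqref{main} and determine $\Gamma$ in three limits: steep walls at any speed [Eq.~\eqref{steep}], slow solitons at any wall [Eq.~\eqref{slow}], and fast solitons at any wall [Eq.~\eqref{fast}]. We also treat a regime of wide walls in which the fractional loss is of order one.

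The loss formulas are obtained by matched asymptotic expansion, and their error terms give the order of the first neglected contribution. The statements about the sign of $\Gamma$ are proved exactly.

\section{Mathematical model}

We use the dimensionless GPE with the bulk chemical potential subtracted,
\be\label{GP}
iu_t=-\tfrac12u_{xx}+(|u|^2-1)u+V(x)u .
\ee
There is one wall, on the left, deep inside which $V$ stays above a constant greater than one. On the right $V$ vanishes, or decays faster than any exponential; we call this the flat region. The main examples are the power-law wall $V=(|x|/l)^\alpha$ for $x<0$, the step $V=V_0$ for $x<0$, and the Gaussian wall $V=V_0e^{-x^2/c^2}$, continued at height $V_0$ behind its crest to exclude tunnelling.

The incident soliton has speed $0<v<1$ and energy $E=\frac43k^3$. Since Eq.~\eqref{GP} conserves energy, its loss $\Delta E$ equals the energy of the emitted sound. We calculate the latter by perturbing about a hard wall.

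\subsection{The hard wall}

Put $v=\cos\theta$, $k=\sin\theta$, and
\[
\sigma=\sin2\theta=2kv,\qquad C=\cos2\theta,\qquad T=\tanh(\sigma t/2).
\]
Reflection from a hard wall at $x=0$ is described by the odd three-soliton solution \cite{ZS} made of the soliton, its image, and a black soliton at the origin:
\be\label{U}
U=\frac{\tanh x\,[\cosh2kx+\cosh(\sigma t+2i\theta)]-k\sinh2kx}{\cosh2kx+\cosh\sigma t-k\tanh x\,\sinh2kx}.
\ee
The slope at the wall and the excess pressure on it are
\be\label{A}
A=U_x(0,t)=C+i\sigma T,\qquad p=\tfrac12(|A|^2-1)=-\tfrac12\sigma^2(1-T^2).
\ee
Differentiation gives three identities which we shall need:
\be\label{ids}
i\dot A=p,\qquad \ddot A=pA-iC\dot A,\qquad \ddot p=\sigma^2p+3p^2 .
\ee

\subsection{Sound from a perturbed boundary}

Suppose that $u=U+w$ solves the free GPE in $x>0$, with a small boundary value $w(0,t)=h(t)$ which decays as $t\to\pm\infty$, and with no incoming sound. To first order,
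\be\label{lin}
iw_t=-\tfrac12w_{xx}+(2|U|^2-1)w+U^2\bar w .
\ee
As usual \cite{Kaup,Ossi}, this equation and its conjugate are solved by replacing $(w,\bar w)$ with $(\psi_1^2,\psi_2^2)$, where $\psi$ satisfies the Lax pair
\be\label{lax}
\psi_x=\begin{pmatrix}-i\lambda&U\\ \bar U&i\lambda\end{pmatrix}\psi,\qquad
\psi_t=\begin{pmatrix}-i\Lambda/2&\lambda U+iU_x/2\\ \lambda\bar U-i\bar U_x/2&i\Lambda/2\end{pmatrix}\psi ,
\ee
with $\Lambda=2\lambda^2+|U|^2-1$. Take $\lambda=\omega/q$ with $q>0$. Because $U$ is reflectionless, there is a solution which is a single plane wave $\propto e^{-i(qx+\omega t)/2}$ away from the solitons. We normalize the constant $|\psi_1|^2-|\psi_2|^2$ to one, so that $|\psi_1|^4-|\psi_2|^4\to2\lambda/q$ at large $|x|$. At $x=0$ the second equation in \eqref{lax} involves only $A$, and substitution shows that
\be\label{psi}
\psi_{1,2}(0,t)=\frac{\omega-i\sigma T\pm d}{2\sqrt{\omega d}}\,e^{-i\omega t/2},\qquad d=\tfrac12(q^2+4k^2).
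\ee

The coefficients of Eq.~\eqref{lin} are even in $x$, so the odd functions $e_j=\psi_j^2(x,t)-\psi_j^2(-x,t)$ also form a solution. Let $\Omega=\int_0^\infty(e_2w-e_1\bar w)\,dx$. Only boundary terms survive in its time derivative:
\[
i\dot\Omega=-\tfrac12(h\,e_{2x}+\bar h\,e_{1x})_{x=0}.
\]
At the wall $e_{1x}=-4i\lambda\psi_1^2$ and $e_{2x}=4i\lambda\psi_2^2$. Hence $\Omega(\infty)=-2\lambda I$, where
\be\label{I}
I=\int_{-\infty}^\infty\big(h\,\psi_2^2-\bar h\,\psi_1^2\big)_{x=0}\,dt .
\ee

At late times the sound has overtaken the soliton and consists of free Bogoliubov waves, with normalized amplitudes $\beta_q$ and energy $\int_0^\infty\omega|\beta_q|^2dq/2\pi$. Changes in the soliton's parameters do not contribute to $\Omega$, since their contribution would be both conserved and oscillating, at the nonzero frequencies $\omega\pm qv$. Thus $|\Omega|^2=(2\lambda/q)|\beta_q|^2$, and
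\be\label{master}
\Delta E=\frac1\pi\int_0^\infty\omega^2|I|^2\,dq .
\ee

A hard wall displaced by a small distance $\xi(t)$, which we call a piston, corresponds to $h=-\xi A$. Since $(\psi_1\psi_2)_t=\frac i2(A\psi_2^2-\bar A\psi_1^2)$ at the wall, it gives
\be\label{piston}
I=-\frac{i}{2\omega d}\int\big[(\omega-i\sigma T)^2-d^2\big]e^{-i\omega t}\,\dot\xi\,dt .
\ee
The basic case is a piston which responds linearly to the pressure, $\xi=\Gamma p$, so that $\dot\xi\,dt=\Gamma\sigma^2T\,dT$. Put $z=\omega/\sigma$ and $K_j=\int_{-1}^1T^je^{-i\omega t}dT$. Then $K_0=2\pi z/\sinh\pi z$, and integration by parts gives $(j+2)K_{j+1}=jK_{j-1}-2izK_j$. Therefore
\[
K_1=-izK_0,\qquad K_2=\tfrac13(1-2z^2)K_0,\qquad K_3=-\tfrac i3z(2-z^2)K_0 .
\]
The combination $z^2K_1-2izK_2-K_3$ vanishes, and only the $d^2$ term of Eq.~\eqref{piston} remains:
\be\label{spring}
I=\tfrac12\Gamma\sigma dK_0=\frac{\pi\Gamma\omega d}{\sinh(\pi\omega/\sigma)} .
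\ee
Inserting this in Eq.~\eqref{master} gives $\Delta E=\Gamma^2F(v)$. (The same hyperbolic sine occurs in the weak-obstacle amplitude of Ref.~\cite{Bilas}.)

When $\sigma\to0$ the integral for $F$ is dominated by $q\simeq\omega=O(\sigma)$. The integrals $\pi\int_0^\infty z^j\sinh^{-2}(\pi z)\,dz$ equal $\frac1{30},\frac1{42},\frac1{30}$ for $j=4,6,8$, so
\be\label{Flim}
F\simeq\tfrac{64}{15}v^5\quad(v\to0),\qquad F\simeq\tfrac{512}{35}k^9\quad(v\to1).
\ee

\section{Results}

In Sections \ref{s:steep}--\ref{s:fast} we reduce a soft wall to a piston and find $\Gamma$. Section \ref{s:wide} concerns wide walls, and Section \ref{s:mult} repeated reflections.

\subsection{Single reflection: steep walls}\label{s:steep}

Let $2V=\eps^{-2}W(y)$, with $y=x/\eps$, a fixed shape $W$, and $\eps\to0$. For the power law $\eps=(l^\alpha/2)^{1/(\alpha+2)}$, for the step $\eps=(2V_0)^{-1/2}$, and for the Gaussian $\eps=c$ at fixed $V_0c^2$.

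Let $f$ be the solution of $f''=Wf$ which decays into the wall. We choose its normalization and the origin so that $f\simeq y$ as $y\to+\infty$, and define $M(y)=\int_{-\infty}^yf^2dy$.

With $D=-2(i\partial_t+1)$, Eq.~\eqref{GP} becomes $u_{yy}-Wu=\eps^2(Du+2|u|^2u)$. We solve it by iteration, as in effective-range theory \cite{Bethe}:
\be\label{inner}
u=\eps Bf+\eps^3(DB)f_1+\eps^5\big[(D^2B)f_2+2|B|^2Bf_3\big]+O(\eps^7).
\ee
Here $B=B(t)$, and the $f_j$ decay into the wall and satisfy
\[
f_1''-Wf_1=f,\qquad f_2''-Wf_2=f_1,\qquad f_3''-Wf_3=f^3 .
\]
By adding multiples of $f$ we remove their linear terms at large $y$, which leaves
\be\label{asym}
f_1\simeq\frac{y^3}{6}+b_1,\qquad f_2\simeq\frac{y^5}{120}+\frac{b_1y^2}{2}+b_2,\qquad f_3\simeq\frac{y^5}{20}+b_3 .
\ee
Outside the wall $u$ solves the free GPE. Matching its Taylor series at $x=0$ to Eq.~\eqref{inner} gives $B=u_x(0,t)$ and the boundary condition
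\be\label{bc}
u(0,t)=\eps^3b_1DB+\eps^5\big(b_2D^2B+2b_3|B|^2B\big)+O(\eps^7).
\ee

The $\eps^3$ term emits no sound. To see this, let $U^r$ be obtained from $U$ by the modified Korteweg-de Vries flow $u_r=u_{xxx}-6|u|^2u_x$. This flow commutes with the free GPE and only shifts the centres of the three solitons, so $U^r$ is another elastic reflection. At $r=0$, $\partial_rU^r$ is even in $x$ and $\partial_r^2U^r$ is odd. Also $U_{xxx}(0,t)=DA$, by the GPE. Consequently
\[
U^r(0,t)=rDA+O(r^3),\qquad U^r_x(0,t)=A+O(r^2).
\]
With $r=\eps^3b_1$, the function $U^r$ satisfies $u=\eps^3b_1Du_x$ at $x=0$ up to $O(\eps^9)$.

In the $\eps^5$ term we may set $B=A$. By Eqs.~\eqref{A} and \eqref{ids},
\[
D^2A=4A+(8+4C)\,i\dot A-4pA,\qquad 2|A|^2A=2A+4pA .
\]
The constant real multiples of $A$ and $i\dot A$ are absorbed by further shifts of $x$ and $r$ of order $\eps^5$. What remains is $h=-4\eps^5(b_2-b_3)pA$, which is a piston with $\Gamma=4(b_2-b_3)\eps^5$.

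To evaluate $b_2-b_3$, consider
\[
H=(ff_3'-f'f_3)-(ff_2'-f'f_2)+\frac{M(f_1+M)}{f}-Mf^2 .
\]
It vanishes at $-\infty$. At $+\infty$ we have $M=ff_1'-f'f_1\simeq y^3/3-b_1$, and Eq.~\eqref{asym} gives $H\to b_2-b_3$. Using $(f_1/f)'=M/f^2$, one finds $H'=(1-f')(2Mf+M^2/f^2)$. We conclude that, at every fixed speed,
\be\label{steep}
\Delta E=16S^2\eps^{10}F(v)+O(\eps^{12}),\qquad
S=\int_{-\infty}^\infty(1-f')\Big(2Mf+\frac{M^2}{f^2}\Big)dy .
\ee
If $W\ge0$, then $f$ is positive and convex, so $f'\le1$, with strict inequality inside the wall. Hence $S>0$, and \emph{the exponent ten is exact for every repulsive soft wall}.

For the step, $f=e^{y-1}$ and $M=f^2/2$ in $y<1$. Thus $S=\int_0^1(1-f)(f^2+f/4)\,df=1/8$, and
\be\label{step}
\Delta E\simeq\frac{F(v)}{128\,V_0^5}.
\ee
For the power-law wall, $\Delta E\simeq16S_\alpha^2\,(l^\alpha/2)^{10/(\alpha+2)}F(v)$, where the constant $S_\alpha$ is given by Eq.~\eqref{steep} and depends on $\alpha$ alone.

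\subsection{Single reflection: slow solitons}\label{s:slow}

We now fix a wall of any thickness and let $v\to0$. The soliton turns at a distance of order $\ln(1/v)$ from the wall, which feels a disturbance of size $v^2$ lasting a time $1/v$. The field there is therefore quasi-static. Its phase rotates at a rate $1-\mu(t)$, and up to $O(v^4)$ its modulus solves
\be\label{stat}
-\tfrac12\phi''+(V+\phi^2-\mu)\phi=0,\qquad\phi(-\infty)=0 .
\ee
We label these solutions by $\mu$ and by the pressure $P=\frac12\phi'^2+\mu\phi^2-\frac12\phi^4$, which is independent of $x$ in the flat region. Ground states have $P=\mu^2/2$.

Continue $\phi$ leftwards from the flat region as a solution $\tilde\phi$ of the equation with $V=0$, until it vanishes at a point $x_0(\mu,P)$. Define the excess number of atoms
\[
N_w(\mu,P)=\int_{-\infty}^X\phi^2dx-\int_{x_0}^X\tilde\phi^2dx ,
\]
with $X$ in the flat region. Differentiating Eq.~\eqref{stat} with respect to $\mu$ and $P$ gives $\partial_P\phi^2=-(\phi_P\phi_\mu'-\phi_\mu\phi_P')'$, and likewise for $\tilde\phi$. Near its zero $\tilde\phi\simeq\sqrt{2P}(x-x_0)$, so the bracket equals $\partial_\mu x_0$ there. Integrating both identities and subtracting, we obtain
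\be\label{maxwell}
\partial_PN_w=-\partial_\mu x_0 .
\ee

Place the origin at the unperturbed $x_0$. By continuity, the continued field carries a current $\operatorname{Im}(\bar uu_x)=-\dot N_w$ through its node. Its boundary value is therefore $h=A(-x_0+i\dot N_w)$ to leading order. For $\omega=O(v)$, Eq.~\eqref{psi} gives
\[
A\psi_2^2-\bar A\psi_1^2\simeq e^{-i\omega t},\qquad A\psi_2^2+\bar A\psi_1^2\simeq-e^{-i\omega t}/\omega .
\]
Thus $I\simeq-\int(x_0-\delta N_w)e^{-i\omega t}dt$, where $\delta$ denotes the departure from equilibrium. The wall acts as a piston with $\xi=x_0-\delta N_w$.

This piston changes $\mu$ and $P$ only at order $\dot\xi=O(v^3)$, so we may use their hard-wall values. These are $\delta P=p$ and $\delta\mu=\operatorname{Re}(i\dot A/A)\simeq-p$. With Eq.~\eqref{maxwell},
\[
\xi=p\,(\partial_P-\partial_\mu)(x_0-N_w)=p\,(\partial_P+\partial_\mu)(x_0+N_w).
\]
At $\mu=1$ the last operator is the derivative along the family of ground states. Hence
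\be\label{slow}
\Delta E=\frac{64}{15}\Gamma_0^2v^5+O(v^6),\qquad \Gamma_0=\frac{d}{d\mu}(x_0+N_w)\Big|_{\mu=1}.
\ee

For a step of any height $V_0>1$, matching the first integrals on the two sides gives $\phi(0)=\mu\eps$, with $\eps=(2V_0)^{-1/2}$. Then $x_0=-\mu^{-1/2}\operatorname{artanh}(\eps\sqrt\mu)$, measured from the step, and $N_w=\mu x_0+(1-\sqrt{1-2\mu\eps^2})/\eps$. This gives
\be\label{G0step}
\Gamma_0=\frac{\eps}{\sqrt{1-2\eps^2}}-\frac{\eps}{1-\eps^2}.
\ee

We next prove that $\Gamma_0>0$ \emph{for every monotone soft wall}, that is, whenever $V$ is finite and $V'\le0$. From here on $\phi$ is the ground state, and derivatives in $\mu$ are taken along the ground-state family at $\mu=1$. Put
\[
n=\phi^2,\qquad\rho=n_\mu/n,\qquad J=n\rho',\qquad m=\int_{-\infty}^xn_\mu\,dx .
\]
Differentiating Eq.~\eqref{stat} gives
\be\label{rho}
J'=4n(n\rho-1).
\ee
The proof has three steps.

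(i) The maximum principle gives $0<n<1$. The operator $\mathcal L=-\frac12\partial_x^2+V+3n-1$ has a positive Green function, because $\mathcal L-2n$ annihilates the positive function $\phi$. From $\mathcal L\phi'=-V'\phi$ and $\mathcal L\phi_\mu=\phi$ we obtain $n'>0$ and $\rho>0$. Equation \eqref{rho} then gives $(J'/n)'=4J+4n'\rho>4J$, so $J$ has no positive maximum. Since $J$ vanishes at $\pm\infty$, it follows that $J\le0$.

(ii) Integrating Eq.~\eqref{stat} once gives
\be\label{Q}
Q\equiv(\mu-n)^2-\phi'^2=2\int_x^\infty Vn'\,dx\ge0 .
\ee
Since $n_\mu'=\rho n'+J$ and $\rho$ is nonincreasing, the integral form implies $Q_\mu\le\rho Q$. The first form gives
\[
Q_\mu=2(1-n)(1-n\rho)-\rho\phi'^2-\phi\phi'\rho'\ \ge\ 2(1-n)(1-n\rho)-\rho\phi'^2 .
\]
Combining the two inequalities yields $\rho\ge2/(1+n)$.

(iii) Write $\phi=\tanh s(x)$. By Eq.~\eqref{Q}, $s'\le1$, with strict inequality inside the wall. The function
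\[
a(s)=\cosh^2s+\frac12+\frac{s}{\sinh2s}
\]
satisfies $(na_s)_s=4n(na+1)$ with $n=\tanh^2s$. It is therefore increasing, and by inspection $a(1-n)\le2-n$. Define
\[
G=m+\tfrac14(aJ-n\rho\,a_s)+\int_0^sa\tanh^2\!s\,ds .
\]
By Eq.~\eqref{rho} and steps (i) and (ii),
\[
G'=(1-s')\Big\{n\big[\rho(1+na)-a\big]-\tfrac14a_sJ\Big\}\ \ge\ (1-s')\frac{n^2}{1+n}.
\]
At $-\infty$, $G$ vanishes. In the flat region $s'=1$, so $G$ is constant and can be evaluated on $\tilde\phi$ as $x\to x_0$. There $m\to dN_w/d\mu$, $J\to2\,dx_0/d\mu$, $a\to2$, and the remaining terms vanish. Thus $G(\infty)=\Gamma_0$, and
\be\label{bound}
\Gamma_0\ \ge\ \int_{-\infty}^\infty\Big(1-\frac{\phi'}{1-n}\Big)\frac{n^2}{1+n}\,dx\ >\ 0 .
\ee

\subsection{Single reflection: fast solitons}\label{s:fast}

Again we fix the wall, and now let $k\to0$. The disturbance has size $k^2$ and duration $1/k$. This time $A\simeq1$, so $\delta\mu\simeq\delta P=p$, and the edge of the condensate follows the family of ground states. It can be treated as a thin layer, as is done for long water waves at a beach \cite{Sugimoto,Jeffrey}.

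Take $X$ in the flat region, well outside the healing layer but with $kX\ll1$. Let $\mu(t)$ be the local chemical potential at $X$, and $N(t)$ the number of atoms in $x<X$. The wall affects the waves beyond $X$ only through the relation between these two quantities.

Continuity gives the flow velocity $-\dot\mu\,m/n$. By the Euler equation, the local chemical potential is then $\mu(t)+\Phi$, with $\Phi'=\ddot\mu\,m/n$ and $\Phi(X)=0$. The extra density $n\rho_1$ induced by $\Phi$ obeys $(n\rho_1')'=4n(n\rho_1-\Phi)$. Green's identity with Eq.~\eqref{rho} gives $\int^Xn\rho_1\,dx=\int^Xn_\mu\Phi\,dx+\frac14\Phi'(X)$. Integrating by parts, we find
\be\label{N}
N=\int_{-\infty}^Xn(x;\mu)\,dx-\ddot\mu\Big[\chi+\frac{m(X)^3}{3}-\frac{m(X)}{4}\Big]+O(k^6).
\ee
We shall need the two convergent integrals
\be\label{chi}
\chi=\int_{-\infty}^\infty m^2\Big(\frac1n-n_\mu\Big)dx,\qquad\nu=\int_{-\infty}^\infty n_{\mu\mu}\,dx .
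\ee

For a hard wall at the origin, $\int_0^Xn\,dx=\mu X-\sqrt\mu$ and $m/\sqrt n=x\coth2x-\frac12$, which give $\nu=\frac14$ and $\chi=\frac1{24}$. Position this hard wall so that it has the same $m(X)$ as the soft one. By Eq.~\eqref{N}, the soft wall then holds $\frac12(\nu-\frac14)p^2-(\chi-\frac1{24})\ddot p$ more atoms, apart from a constant. A piston changes $N$ by $-\xi$, so by Eq.~\eqref{ids} the wall is equivalent to
\[
\xi=\big(3\chi-\tfrac12\nu\big)p^2+\big(\chi-\tfrac1{24}\big)\sigma^2p+O(k^6).
\]
The second term contributes only $O(k^2)$ to $\Gamma$.

For the first term, put $L_j=K_j-K_{j+2}$. Then $L_0=\frac23(1+z^2)K_0$ and $(j+4)L_{j+1}=jL_{j-1}-2izL_j$, whence
\[
z^2L_1-2izL_2-L_3=-\tfrac i9z(1+z^2)^2K_0 .
\]
In this limit $d\simeq\frac12\sigma^2(1+z^2)$, and the $d^2$ term in Eq.~\eqref{piston} is negligible. We obtain $I\simeq\frac29(3\chi-\frac12\nu)\,\sigma dK_0$. This has the form \eqref{spring}, although the piston is now nonlinear. Therefore
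\be\label{fast}
\Delta E=\frac{512}{35}\Gamma_1^2k^9+O(k^{11}),\qquad\Gamma_1=\frac29(6\chi-\nu).
\ee
For a power-law wall with $l\gg1$, the Thomas-Fermi density $n=\mu-V$ gives
\[
\Gamma_1\simeq\frac43l^3\int_0^1\frac{(1-y)^2y^\alpha}{1-y^\alpha}\,dy ,
\]
so the fractional loss grows as $(kl)^6$ while $kl\ll1$.

\subsection{Single reflection: wide walls}\label{s:wide}

To follow this growth further, let $k\to0$ with $kl$ fixed. The reflection lasts a time $O(1/k)$, whereas nonlinearity and dispersion act over times $O(k^{-3})$. The healing layer at the edge $x=-l$ has the energy scale $l^{-2/3}\gg k$, so it responds linearly and without delay. During the reflection the density perturbation $\eta$ therefore obeys
\be\label{wave}
\eta_{tt}=\big[(1-V)\eta_x\big]_x
\ee
and is bounded at the edge. This is also the equation for the run-up of a solitary water wave \cite{Synolakis}. Its reflection coefficient $R(\omega)$ has unit modulus. The incident pulse $-k^2\sech^2k(t+x)$ thus returns as $-k^2Y(k(t-x))$, with $\int Y^2=4/3$.

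The returning pulse subsequently evolves by the Korteweg-de Vries equation \cite{BGSS}. It produces one soliton of energy $\kappa_j^3E$ for each eigenvalue $-\kappa_j^2$ of $-\partial^2-2Y$ \cite{GGKM}. The Lieb-Thirring inequality \cite{LT} states that $\sum_j\kappa_j^3\le\frac3{16}\int(2Y_+)^2$, where $Y_\pm$ denote the positive and negative parts of $Y$. Even if all outgoing solitons are counted as retained energy,
\be\label{LTb}
\frac{\Delta E}{E}=1-\sum_j\kappa_j^3\ \ge\ \frac34\int Y_-^2 .
\ee

Now let $kl\to\infty$. Near the edge $1-V$ has a simple zero, and the bounded solution of Eq.~\eqref{wave} is the Bessel function $J_0(\omega\tau)$, where $\tau=\int_{-l}^x(1-V)^{-1/2}dx$. Its WKB continuation is proportional to $\cos(|\omega|\tau-\pi/4)$, so $R\to-i\operatorname{sgn}\omega$ apart from a time delay. Up to sign and translation, $Y$ converges in the mean square to the Hilbert transform of $\sech^2$. This function is odd, so the right-hand side of Eq.~\eqref{LTb} tends to $1/2$. In this limit \emph{one reflection converts at least half of the soliton's energy into sound}.

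\subsection{Multiple reflections}\label{s:mult}

Consider a box with two identical walls, and suppose that the sound is removed between reflections. For steep repulsive walls the decay cannot stop at an intermediate speed, because $F(v)>0$ for $0<v<1$. For any wall with $\Gamma_1\ne0$, Eq.~\eqref{fast} shows that a shallow soliton loses $\frac{216}{35}\Gamma_1^2E^3$ per reflection. After a large number $N_{\rm r}$ of reflections,
\be
E\simeq\frac{1}{|\Gamma_1|}\sqrt{\frac{35}{432\,N_{\rm r}}}\,.
\ee
The decay is slow but complete. This supports the suggestion of Ref.~\cite{SBP} that the saturation seen in a closed box is caused by the returning sound.

\section{Discussion}

The three expressions for $\Gamma$ come from different expansions, and they must agree for a steep wall. For ground states we have $D=-2\mu$ and $|B|^2=\mu^2$ to the required order. Through order $\eps^5$, Eqs.~\eqref{inner}--\eqref{bc} give
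\begin{align*}
x_0&=2b_1\mu\eps^3-(4b_2+2b_3)\mu^2\eps^5, &
N_w&=-b_1\mu^2\eps^3+4b_2\mu^3\eps^5,\\
\nu&=\tfrac14-6b_1\eps^3+(48b_2+12b_3)\eps^5, &
\chi&=\tfrac1{24}-b_1\eps^3+(11b_2-b_3)\eps^5 .
\end{align*}
The $\eps^3$ terms cancel in both Eq.~\eqref{slow} and Eq.~\eqref{fast}, leaving $\Gamma_0\simeq\Gamma_1\simeq4S\eps^5$. The exact result \eqref{G0step} likewise begins with $\eps^5/2$, in agreement with $S=1/8$.

The exponent ten comes from the integrability of the bulk. Translation removes the effect of the wall at order $\eps$, and the next odd symmetry of the GPE removes it at order $\eps^3$. Perturbations which can be transformed away in this manner are familiar from normal-form theory \cite{Kodama} and from weak integrability breaking \cite{Surace}. A Robin boundary condition, which is exactly integrable \cite{Sklyanin}, has $f'\equiv1$ on its domain and hence $S=0$, as it should.

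Since $S>0$ for repulsive walls, the leading loss can be cancelled only by adding an attractive part. For example, take a step with a narrow dimple at its foot, $W=\Theta(y_0-y)-\gamma\delta(y-y_0)$ with $\gamma<1$. Then $y_0=1/(1-\gamma)$, $f=y_0e^{y-y_0}$ inside the wall, and
\[
S=\tfrac18y_0^2(1+2y_0-2y_0^2).
\]
This vanishes at $\gamma=2-\sqrt3$. The emitted amplitude is then $O(\eps^7)$, and the loss falls from order $V_0^{-5}$ to $O(V_0^{-7})$ at all speeds at once.

Equation \eqref{steep} also explains why steep walls appeared elastic in Ref.~\cite{SBP}. The wall used there with $\alpha=0.5$, height 30 and width 20 has $\eps\approx0.35$, so $\eps^{10}\approx3\times10^{-5}$. The corresponding wall with $\alpha=2$ has $\eps\approx1.6$. At $v=0.5$ it lies outside all of our limits, and we do not obtain the maxima of the loss reported there. Nor do we treat the reabsorption of sound in a closed box, or give rigorous bounds on the remainders of the expansions.

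\section{Conclusions}

We have calculated the sound emitted when a dark soliton reflects from the wall of a box-like trap. For steep walls, slow solitons and fast solitons, the spectrum and the energy loss are given by the single formula \eqref{main}, with a coefficient that follows from a static calculation. The loss is proportional to the tenth power of the thickness of a steep wall, and to $v^5$ or $(1-v^2)^{9/2}$ at the two ends of the range of speeds. Every monotone soft wall is inelastic, although a suitable dimple raises the exponent from ten to at least fourteen. At the other extreme, a wide wall can remove half or more of the energy of a shallow soliton in a single reflection.

\end{document}
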